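\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cp{{\mathcal P}}
\def\ce{{\mathcal E}}
\def\pp{\partial}
\def\wM{\widetilde M}

\begin{document}

\title[Slopes, windows and invisible torsion]{Slopes, windows and invisible torsion\\
(with applications to the growth rate of geodesic chords and to
topological entropy on manifolds of non-finite type)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find a $p$-adic obstruction to the vanishing of topological entropy.
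Let $M$ be a closed manifold with infinite cyclic fundamental group, whose universal
cover has finite-dimensional rational homology. We give conditions on the $p$-adic
valuations of the eigenvalues of a deck transformation that force, for every Riemannian
metric, exponential growth of the mod~$p$ homology of the spaces of paths of length at
most~$T$. This homology need not survive in the loop space. In particular, there is a
closed $16$-manifold of non-finite type with the following properties.
\begin{itemize}
\item[(i)] The loop space homology generated by loops of length at most~$T$ grows
polynomially, over $\ZZ$ and over every field. This disproves a conjecture of
Frauenfelder and Schlenk.
\item[(ii)] For every Riemannian metric, the number of geodesics between non-conjugate
points grows exponentially, and the geodesic flow has positive topological entropy.
\end{itemize}
\end{abstract}

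\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold with universal cover~$\wM$.
One calls $M$ of {\it finite type}\/ if $\wM$ has the homotopy type of a finite complex.
For $q,o\in M$ let $\Omega^T_{qo}$ be the space of piecewise smooth paths from $q$ to~$o$
of length at most~$T$, and let $\iota^T\colon \Omega^T_{oo}\to\Omega M$ be the inclusion
into the based loop space. We say that a function of~$T$ {\it grows exponentially}\/ if it
is at least $e^{cT}$ for some $c>0$ and all large~$T$.

The classical topological lower bounds for the number of geodesics and for the entropy of
geodesic flows come from the image of~$\iota^T_*$ in homology. They are due to
Gromov~\cite{Gro} for finite fundamental groups, and to Paternain--Petean~\cite{PP} for
the classes coming from a finite simply connected complex mapped to~$M$.
For manifolds of non-finite type with virtually polycyclic fundamental group,
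Frauenfelder and Schlenk~\cite{FS} proved that this image grows at least like
$e^{\sqrt T}$, provided that the first infinitely generated homology group of~$\wM$ is
infinite-dimensional over some field. They conjectured that the image, already in the
component of contractible loops, grows exponentially for every manifold of non-finite type
\cite[Remark~1.2.2]{FS}. They also explained why homology groups like $\ZZ[1/2]$, which are
small over every field, escape their argument \cite[\S 6.2]{FS}.

This paper is about the case left out there. We show that the conjecture fails, and that
its dynamical consequences nevertheless hold under the hypotheses below, for a different
reason. We assume throughout that
\begin{equation}\label{e:standing}
\pi_1(M)\cong\ZZ \qquad\text{and}\qquad \dim H_*(\wM;\QQ)<\infty .
\end{equation}
Fix a prime~$p$ and a generator of the deck group. The $p$-adic valuations of its
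eigenvalues on $H_*(\wM;\QQ)$ are called the {\it slopes}\/ of~$M$. If $M$ is of finite
type, all slopes vanish. Let $b_{i,\sigma}$ be the number of eigenvalues of slope~$\sigma$
on $H_i(\wM;\QQ)$, and put $b_\sigma=\sum_i b_{i,\sigma}$. Eigenvalues are always counted
with multiplicity.

\begin{theorem}\label{t:main}
Assume \eqref{e:standing} and one of the following conditions.
\begin{itemize}
\item[(a)] $H^*(\wM;\QQ)$ is an exterior algebra on generators of odd degree, and at least
three eigenvalues on $\pi_*(\wM)\otimes\QQ$ are not $p$-adic units.
\item[(b)] There is a positive slope, and the smallest one, $\rho$, satisfies
$2b_{i,\rho}>b_\rho+b_0$ for some~$i$.
\end{itemize}
Then for every Riemannian metric on~$M$ and every $o\in M$ there is a constant $L$ such that
$$
\dim H_*(\Omega^T_{qo};\FF_p)+\dim H_*(\Omega^{T+L}_{qo};\FF_p)
$$
grows exponentially in~$T$, uniformly in $q\in M$.
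\end{theorem}

\begin{theorem}\label{t:example}
There is a closed $16$-manifold $M$ of non-finite type that satisfies \eqref{e:standing}
and condition~{\rm (a)} for $p=2$, and such that for every Riemannian metric the image
$\iota^T_*H_*(\Omega^T_{oo};\Bbbk)$ is generated by $O(T^4)$ elements.
Here $\Bbbk$ is $\ZZ$ or any field.
\end{theorem}

\begin{remarks}\label{rem}
{\bf 1.}
Theorem~\ref{t:example} disproves the conjecture of~\cite{FS}. It also shows that no
argument based on the image of~$\iota^T_*$, such as those in~\cite{Gro,PP,FS}, can give
exponential growth on this manifold. Almost all the classes found in
Theorem~\ref{t:main} die in the full path space.

\smallskip\noindent
{\bf 2.}
Paternain asked how the total Betti number of $\Omega^T_{qo}$ grows, see
\cite[\S 3.1]{BM}. It is suggested there that the action of $\pi_1(M)$ on $H_*(\wM)$ might
force exponential growth even if the loop space homology grows polynomially.
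The two theorems show that this does happen.

\smallskip\noindent
{\bf 3.}
Frauenfelder, Labrousse and Schlenk conjectured that every Reeb flow on the spherization
of a ``fast'' manifold, and in particular of a manifold of non-finite type, has positive
topological entropy \cite[\S 1.4]{FLS}. We do not prove this conjecture in full.
Corollary~\ref{c:ent} confirms it for geodesic flows under the hypotheses of
Theorem~\ref{t:main}. Our proof uses the exact value of the stable norm, and so does not
pass to Reeb flows by the comparison argument of~\cite{MS}.
If $H^*(\wM;\QQ)$ is an exterior algebra, the product of the eigenvalues on
$\pi_*(\wM)\otimes\QQ$ is~$\pm1$, so there cannot be exactly one non-unit.
We leave open the case of exactly two non-units, see Section~\ref{ss:open}.
We also say nothing on the mapping torus proposed in~\cite{BM}, all of whose slopes vanish.
\end{remarks}

\subsection{Applications}
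Let $n_T(q,o)$ be the number of geodesics from $q$ to~$o$ of length at most~$T$.

\begin{corollary}\label{c:chords}
Under the hypotheses of Theorem~\ref{t:main}, $n_T(q,o)$ grows exponentially for every
Riemannian metric and every pair of non-conjugate points.
\end{corollary}

\begin{corollary}\label{c:ent}
Under the hypotheses of Theorem~\ref{t:main}, the geodesic flow of every smooth Riemannian
metric on~$M$ has positive topological entropy.
\end{corollary}

\noindent
{\bf The method.}
A class of non-zero slope becomes more and more divisible by~$p$ as it is carried towards
one end of~$\wM$. A loop can therefore buy divisibility at the price of length.
We fix an exchange rate between the two, by giving the $p$-adic chains on $\Omega M$ a norm
that is exponential in the length. The completed complex remembers only the slopes in an
interval, the {\it window}, whose size is set by the exchange rate. Its homology is computed
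by a quotient $B^J$ of the Adams--Hilton model $B$ of~$\wM$. This quotient can have
exponentially growing homology even if $H_*(B)$ is a polynomial algebra
(Section~\ref{s:windows}). A cycle of the completed complex is an infinite sum. Cutting it
off at length~$T$ leaves a cycle modulo a high power of~$p$, and so produces homology
of~$\Omega^T_{qo}$. The outcome is Proposition~\ref{p:key}, a version of Gromov's theorem
in which $B$ is replaced by~$B^J$.

The idea of detecting infinite generation by valuations goes back to
Bieri--Groves~\cite{BG}, and that of detecting it by completions in the two directions of
an infinite cyclic cover belongs to Novikov homology, see~\cite{Ran}.
We apply these ideas to the length filtration of the loop space.

\section{Slopes and windows}\label{s:windows}

Let $K=\QQ_p$. In this section $B=(\TT W,d)$ is a differential graded tensor algebra
over~$K$, where $W$ is finite-dimensional and lies in positive degrees, and $dW$ consists
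of decomposable elements. We assume that $W$, and hence $B$, has a second grading by
integers, called {\it slope}, which $d$ preserves. The elements of a bihomogeneous basis
of~$W$ are called {\it letters}, and their products {\it words}. The quadratic part of~$d$
makes $K\oplus sW$ a coalgebra, where $s$ raises degrees by one.

\begin{definition}
A {\it window}\/ is a finite set $J$ of consecutive integers containing~$0$.
Let $I_J\subset B$ be the span of the words $w_1\cdots w_l$ having a suffix
$w_i\cdots w_l$, $i\ge1$, whose slope is not in~$J$. Put $B^J=B/I_J$.
The window is {\it rich}\/ if $\sum_{k\le m}\dim H_k(B^J)$ grows exponentially in~$m$.
\end{definition}

If a letter of a word is replaced by a word of the same slope, all the old suffix slopes
still occur. Hence the left ideal $I_J$ is preserved by~$d$ and by all slope preserving
automorphisms, and it does not depend on the choice of letters.

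\begin{lemma}\label{l:ext}
Assume that $B$ is isomorphic, as a differential graded algebra, to the cobar construction
on the dual of an exterior algebra on $r$ generators of odd degree.
Let $\sigma_1,\dots,\sigma_r$ be the slopes of the primitive elements of $K\oplus sW$.
If at least three $\sigma_i$ are non-zero and both signs occur, then there is a rich window,
whose size is bounded in terms of the $\sigma_i$ alone.
\end{lemma}

\begin{proof}
{\it Step 1: A multigrading.}
The cobar construction has one letter $w_I$ for each non-empty $I\subset\{1,\dots,r\}$, and
$dw_I=\sum\pm w_{I'}w_{I''}$, summed over the decompositions of~$I$ into two non-empty
parts. It is multigraded by $\ZZ^r$. Its automorphisms form a linear algebraic group that
acts on the exterior algebra. An automorphism acting trivially on the $r$-dimensional space
of indecomposables of that algebra is unipotent. So the $r$-dimensional torus defined by the
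multigrading is a maximal torus. The slope grading is a one-parameter subgroup, and over
$\overline K$ it is conjugate into this torus. Extending scalars does not change Betti
numbers. We may thus assume that $B$ is the cobar construction and that $w_I$ has slope
$\sum_{i\in I}\sigma_i$.

\smallskip
{\it Step 2: Euler characteristics.}
Put $f^\pm(z)=\prod_{\pm\sigma_i>0}(1-z^{|\sigma_i|})$ and
$$
\sum_m f_m(\zeta)\,z^m=f^+(\zeta z)\,f^-(z^{-1}),\qquad
\mathsf M_j=(f_{a-b})_{0\le a,b<j},\qquad D_j(\zeta)=\det\mathsf M_j .
$$
The matrix $\mathsf M_j(0)$ is unipotent, so $D_j(0)=1$.
Let $x_i$ be $-\zeta^{\sigma_i}$, $-1$ or $0$ according as $\sigma_i$ is positive, negative
or zero. Give $w_I$ the value $\prod_{i\in I}x_i$, and extend multiplicatively to words.
Expanding $\mathsf M_j^{-1}$ in a geometric series, we see that its entry $(a,b)$ is the sum
of $(-1)^l\cdot\text{value}$ over the words $w_1\cdots w_l$ of slope $a-b$ that are non-zero
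in $B^J$, where $J=\{-b,\dots,j-1-b\}$.

The differential preserves the multidegree and raises~$l$ by one. The words that contribute
to the coefficient of $\zeta^m$ have degree at most $C(m+j)$. The modulus of this
coefficient is therefore at most $\sum_{k\le C(m+j)}\dim H_k(B^J)$.
If $D_j$ has a zero in the disc $|\zeta|<1$, then some entry of $\mathsf M_j^{-1}$ is a
rational function with a pole in this disc. The largest modulus of its first $m$ Taylor
coefficients then grows exponentially, and so $J$ is rich.

\smallskip
{\it Step 3: Finding a zero.}
The classical Desnanot--Jacobi identity for $\mathsf M_{j+1}$ reads
$$
D_{j+1}D_{j-1}=D_j^2-D_j^+D_j^-,\qquad D_j^\pm=\det(f_{a-b\pm1})_{0\le a,b<j}.
$$
Let $m_j^\pm$ be the coefficient of $z^j$ in $1/f^\pm(z)$. At $\zeta=0$ the determinant
$D_j^-$ is the Hessenberg determinant formed with the coefficients of~$f^-$, which equals
$(-1)^jm_j^-$. After the substitution $z\mapsto z/\zeta$, the same formula gives
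$D_j^+=(-1)^jm_j^+\zeta^j+O(\zeta^{j+1})$. Hence
\begin{equation}\label{e:log}
\log D_{j+1}+\log D_{j-1}-2\log D_j=-m_j^+m_j^-\,\zeta^j+O(\zeta^{j+1}).
\end{equation}
The degree of $D_j$ is at most $jS$, where $S$ is the sum of the positive $\sigma_i$.
Suppose that $D_{j-1}$, $D_j$ and $D_{j+1}$ have no zero in the disc. Each is then a product
of factors $1-\omega\zeta$ with $|\omega|\le1$, and each such factor contributes at most
$1/j$ to the coefficient of $\zeta^j$ in the logarithm. So \eqref{e:log} gives
$m_j^+m_j^-\le4S$.

But $m_j^\pm$ counts the representations of~$j$ as a non-negative integral combination of
the $|\sigma_i|$ with $\pm\sigma_i>0$. Let $j\to\infty$ through the common multiples of the
non-zero $\sigma_i$. Both numbers are positive, and one of them tends to infinity, since one
sign occurs twice. For such a large~$j$, one of the three determinants has a zero in the disc.
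\end{proof}

In the next lemma, $b_{i,\sigma}$ is the dimension of the part of $K\oplus sW$ of
degree~$i$ and slope~$\sigma$, and $b_\sigma=\sum_ib_{i,\sigma}$.

\begin{lemma}\label{l:num}
Assume that $b_{i,\sigma}=b_{n-i,-\sigma}$ for some~$n$ and all $i,\sigma$.
Let $\rho$ be the smallest positive slope of a letter, and assume that
$2b_{i,\rho}>b_\rho+b_0$ for some~$i$. Then $J=\{0,\dots,\rho\}$ is rich.
\end{lemma}

\begin{proof}
No letter has a non-zero slope of modulus less than~$\rho$. Indicating slopes by
superscripts, we thus have $B^J=N^0\oplus N^\rho$ with
$$
N^\rho=(W^\rho\otimes N^0)\oplus(W^0\otimes N^\rho),\qquad
N^0=K\oplus(W^{-\rho}\otimes N^\rho)\oplus(W^0\otimes N^0).
$$
Put $P^\sigma(m)=\sum_{k\le m}\dim H_k(N^\sigma)$. Filter $N^\rho$ by the degree of the
first letter. The first page of the spectral sequence is
$(W^\rho\otimes H(N^0))\oplus(W^0\otimes H(N^\rho))$.
Consider the column of the letters of degree $i-1$. Its part of total degree at most~$m$
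either survives, or cancels against other columns in total degree at most $m+1$.
Since letters have degree between $1$ and~$n$, and $\dim W^0=b_0-1$, we obtain
$$
b_{i,\rho}\,P^0(m-n)\le(b_\rho-b_{i,\rho})\,P^0(m)+b_0\,P^\rho(m).
$$
The same argument for $N^0$, with the column of the letters of degree $n-i-1$, gives this
inequality with $P^0$ and $P^\rho$ exchanged. So $P=P^0+P^\rho$ satisfies
$$
b_{i,\rho}\,P(m-n)\le(b_\rho-b_{i,\rho}+b_0)\,P(m).
$$
Since $P(0)=1$, the lemma follows.
\end{proof}

\section{Normed complexes}\label{s:norms}

\subsection{Contractions}
A {\it normed complex}\/ is a non-negatively graded complex over~$K$ with a basis, a norm
$\|\sum a_ee\|=\max|a_e|_p\|e\|$, and a bounded differential. A hat denotes the completion.
Unless a dependence on the degree is stated, bounds are uniform in the degree.
A {\it bounded equivalence}\/ is a chain homotopy equivalence all of whose maps and
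homotopies are bounded. Equivalently, it is a bounded chain map whose cone has a bounded
{\it contraction}, that is, an operator $h$ with $\pp h+h\pp=1$.

\begin{lemma}\label{l:pert}
Let the basis elements of a (possibly completed) normed complex carry weights.
Assume that $\pp=\pp_0+\pp'$, where $\pp_0$ preserves the weight and $\pp'$ strictly lowers
it. Let $h_0$ be a weight preserving contraction for~$\pp_0$, and let $\pp$ and $h_0$ have
norm at most $C\ge1$. Then $\pp$ has a contraction whose norm is at most $C^{2l+1}$ in each
degree in which at most $l+1$ weights occur.
\end{lemma}

\begin{proof}
The operator $\eta=\pp h_0+h_0\pp-1=\pp'h_0+h_0\pp'$ commutes with~$\pp$, lowers the weight,
and has norm at most~$C^2$. In the given degree $\eta^{l+1}=0$.
Take $h=h_0(1+\eta)^{-1}$.
\end{proof}

In particular, a bounded map of finitely filtered complexes, with filtrations given by the
bases, is a bounded equivalence if it is one on each layer. We also note the following.
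Let $Y\subset X$ be a subcomplex spanned by basis elements, and let $h$ be a contraction of
$X/Y$, extended by zero on~$Y$. Then
\begin{equation}\label{e:retr}
1-\pp h-h\pp \quad\text{is a chain retraction of $X$ onto $Y$.}
\end{equation}

\subsection{Chains on the loop space}
From now on paths are piecewise smooth Moore paths, with the usual topology in which the
length~$\ell$ is continuous \cite[\S 16]{Mil63}. Passing to Moore paths does not change the
homotopy type of $\Omega^T_{qo}$. Let $R$ be the differential graded algebra of singular
chains, with coefficients in~$K$, on the space of loops at~$o$. We write
$R=\bigoplus_{m\in\ZZ}R^{(m)}$ according to homotopy classes.

Let $L_m$ be the length of a shortest loop at~$o$ in the class $m\ge1$. The
{\it stable norm}\/ of the generator is $\lambda=\lim L_m/m=\inf L_m/m>0$.
Choose a smooth function $u\colon\wM\to\RR$ that vanishes at a lift of~$o$ and increases
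by~$1$ under the generator. A path in~$\wM$ projects to a path that can be closed up at~$o$
at bounded cost. So if it has length~$\ell$ and $u$ changes along it by~$\Delta$, then
\begin{equation}\label{e:stable}
\lambda|\Delta|\le\ell+\text{const}.
\end{equation}
Let $\ce$ be the space of all paths starting at~$o$. For $\beta\in\ce$ let $u(\beta)$ be
the value of~$u$ at the end of the lift of~$\beta$. Given $\alpha\ge0$ and $\nu\in\RR$, put
$F=\alpha\ell+\nu u$. Give a singular simplex in~$\ce$ the norm $p^{\max F}$, the maximum
being taken over its image. This defines norms $\|\cdot\|_{\alpha,\nu}$ on $C_*(\ce;K)$ and
on~$R$. They satisfy $\|\pp x\|\le\|x\|$ and $\|rx\|\le\|r\|\|x\|$.

A {\it finite semifree}\/ left $R$-module has a finite ordered basis over~$R$, such that
the boundary of each basis element involves only earlier ones. It inherits a norm from~$R$.
Module maps and module homotopies out of it are determined by finitely many elements, and
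hence are bounded.

\begin{lemma}\label{l:inside}
Assume that $|\nu|\le\alpha\lambda$. If $P$ is a finite semifree resolution of the trivial
left $R$-module~$K$, then $P\to K$ is a bounded equivalence for $\|\cdot\|_{\alpha,\nu}$.
\end{lemma}

\begin{proof}
By \eqref{e:stable}, the value of $F$ on an initial segment of a path $\beta$ is at most
$F(\beta)+\text{const}$. Shrinking paths along themselves therefore shows that
$C_*(\ce)\to K$ is a bounded equivalence.

Call a normed left $R$-module {\it small}\/ if it receives a module map from a finite
semifree module that is a bounded equivalence. The cone of a bounded module map between
small modules is small. Indeed, lift the map to the semifree modules up to a module homotopy,
and compare the two cones by Lemma~\ref{l:pert}.

For an open set $U\subset M$ let $\ce_U$ consist of the paths that end in~$U$.
If $U$ is non-empty and geodesically convex, then appending a fixed path from $o$ to~$U$
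gives a bounded equivalence $R\to C_*(\ce_U)$, because the usual homotopy inverse and
homotopies change $F$ by a bounded amount. So $C_*(\ce_U)$ is small.
For open sets $U,U'$ consider the module maps
$$
\operatorname{Cone}\bigl(C_*(\ce_{U\cap U'})\to C_*(\ce_U)\oplus C_*(\ce_{U'})\bigr)
\longrightarrow C_*(\ce_U)+C_*(\ce_{U'})\longrightarrow C_*(\ce_{U\cup U'}).
$$
The first is a bounded equivalence since the Mayer--Vietoris sequence of chain groups splits
isometrically. The second is one since the subdivision operators of
\cite[Proposition~2.21]{Hat} have integral coefficients and do not enlarge images of
simplices. By induction on the number of sets in a union of convex sets, $C_*(\ce)$ is small.

The lemma thus holds for one finite semifree resolution of~$K$. Any two are homotopy
equivalent as modules, and hence boundedly equivalent.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

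\subsection{Passing to a finite cover}\label{ss:cover}
Choose a rational number $\delta>0$ such that all slopes lie in $\delta\ZZ$.
From now on we divide slopes by~$\delta$, so that they are integers.
Replacing $M$ by its $m$-fold cyclic cover, and $\delta$ by $m\delta$, changes neither these
integers nor the hypotheses. The path spaces of the cover are unions of components of the
path spaces of~$M$, so it suffices to treat the cover. We can therefore assume that $M$ is
orientable and that $\delta$ is an even integer. Let $\gamma$ be a shortest loop at~$o$
representing the generator, and let $L$ be its length. Since $L_m/m\to\lambda$, we can also
make $L/\lambda$ as close to~$1$ as we wish.

We shall use Milnor's duality theorem~\cite{Mil68}: {\it If $M$ is closed and orientable,
with infinite cyclic cover $\wM$, and $H_*(\wM;\FF)$ is finite-dimensional for a field~$\FF$,
then $H^*(\wM;\FF)$ is a Poincar\'e duality algebra of dimension $\dim M-1$, and the deck
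group acts trivially in the top degree.} It implies that
\begin{equation}\label{e:dual}
b_{i,\sigma}=b_{\dim M-1-i,\,-\sigma}.
\end{equation}

\subsection{The model}
Let $\theta\colon B=(\TT W,d)\to R^{(0)}=C_*(\Omega\wM;K)$ be a minimal Adams--Hilton model
\cite{AH,FHT}. Thus $\theta$ is a quasi-isomorphism of algebras, $dW$ is decomposable, and
$K\oplus sW\cong H_*(\wM;K)$ as coalgebras. We omit $\theta$ from the notation.

There are an endomorphism $\phi$ of~$B$ and a map $H\colon B\to R^{(1)}$ of degree one with
\begin{equation}\label{e:H}
\pp H(b)+H(db)=\gamma\,b-\phi(b)\,\gamma,\qquad
H(bb')=H(b)\,b'+(-1)^{|b|}\phi(b)\,H(b').
\end{equation}
Indeed, let $w$ be a generator, and assume that both maps are defined in lower degrees.
Then $y=\gamma w-H(dw)$ has boundary $\phi(dw)\gamma$. The map $b\mapsto b\gamma$ is a
quasi-isomorphism $B\to R^{(1)}$. So we find $\phi(w)$ and $H(w)$ with
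$d\phi(w)=\phi(dw)$ and $\pp H(w)=y-\phi(w)\gamma$.

By \eqref{e:H}, $\phi$ is a model of conjugation by~$\gamma$. It is an automorphism since
$B$ is minimal, and its linear part is the action of a generator of the deck group on
$\widetilde H_*(\wM;K)$. Decompose each $B_k$ according to the valuations $\sigma\delta$ of
the eigenvalues of~$\phi$. This is a slope grading, compatible with the product and with~$d$.
Choosing a homogeneous complement $W$ to the decomposables, we are in the situation of
Section~\ref{s:windows}.

Let $\psi$ be the automorphism of~$B$ that equals $p^{-\sigma\delta}\phi$ in slope~$\sigma$.
Its eigenvalues are units, so its linear part preserves a bigraded lattice in~$W$.
Going up in degree, multiply this lattice by high powers of~$p$, and take a basis as letters.
We achieve that the $\ZZ_p$-span of the words is preserved by $d$, $\psi$ and $\psi^{-1}$.
Give every word norm one. Then
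\begin{equation}\label{e:sim}
\|db\|\le\|b\|,\qquad \|\phi(b)\|=p^{-\sigma\delta}\|b\|\quad\text{for $b$ of slope }\sigma .
\end{equation}

The following proposition is the heart of the proof.

\begin{proposition}\label{p:key}
Let $J$ be a window with $j$ elements, and assume that $(j-1)L<(j+1)\lambda$.
Then there is a constant $C$ such that for all $q\in M$, $k\ge1$ and $T\ge Ck$,
$$
\dim H_k(\Omega^{T+L}_{qo};\FF_p)+\dim H_{k-1}(\Omega^T_{qo};\FF_p)\;\ge\;\dim H_k(B^J).
$$
\end{proposition}

Fix such a window. Below, $C$ denotes constants that do not depend on $k$, $T$ or~$q$.
Choose $\alpha$ with
\begin{equation}\label{e:alpha}
\alpha':=\frac{(j-1)\delta}{2\lambda}\;<\;\alpha\;<\;\frac{(j+1)\delta}{2L}.
\end{equation}

\subsection{A complex that contains both sides}
Let $\overline W$ be a copy of~$W$ with degrees raised by one, and let
$V=Kt\oplus W\oplus\overline W$ with $|t|=0$. Define $S\colon B\to\TT V$ by $S(w)=\bar w$
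and $S(bb')=S(b)b'+(-1)^{|b|}\phi(b)S(b')$. Extend $d$ to $A=\TT V$ by
$$
dt=0,\qquad d\bar w=tw-\phi(w)t-S(dw).
$$
Then $(dS+Sd)(b)=tb-\phi(b)t$ for all $b\in B$, whence $d^2=0$.
By \eqref{e:H}, the assignments $t\mapsto\gamma$ and $\bar w\mapsto H(w)$ extend $\theta$
to a map $A\to R$ of differential graded algebras.

The kernel of the multiplication $A\otimes A\to A$ is the free bimodule
$A\otimes V\otimes A$. Take the cone of its inclusion into $A\otimes A$, and tensor it
over~$A$ with $R$ on the left and with a left $A$-module $N$ on the right. The result is a
complex
$$
\cp(N)=R\otimes(K\oplus sV)\otimes N .
$$
Its differential consists of the differentials of $R$ and $N$ and of the terms
\begin{equation}\label{e:diff}
r\otimes sv\otimes n\;\longmapsto\;\pm\,(rv\otimes1\otimes n-r\otimes1\otimes vn)
\;\pm\sum ra\otimes sv'\otimes a'n .
\end{equation}
The sum runs over all ways of marking one generator $v'$ in a monomial $av'a'$ of~$dv$,
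and the signs are the Koszul signs.

\begin{lemma}\label{l:res}
Let $t$ act on $K$ by~$1$. Then $\cp(K)$ is a finite semifree resolution of the trivial
$R$-module.
\end{lemma}

\begin{proof}
The subcomplex $R\otimes(K\oplus sW)$ computes $\operatorname{Tor}^B(R,K)$. Every $R^{(m)}$
is quasi-isomorphic to~$B$ as a right $B$-module. So the homology is the group ring
$K[\ZZ]$, in degree zero. The quotient $R\otimes(Kst\oplus s\overline W)$ is the suspension
of the same complex for the action of $B$ on~$R$ through~$\phi$. Its homology is $K[\ZZ]$,
in degree one. The connecting map is multiplication by $\pm(\gamma-1)$, which is injective
with cokernel~$K$.
\end{proof}

Let $\sigma_0$ be the midpoint of~$J$, and put $\mu=p^{-\sigma_0\delta}\in K$.
From now on $N=B^J$. We let $W$ act on~$N$ by left multiplication, $\overline W$ by zero,
and $t$ by $\mu\phi$. This makes $N$ an $A$-module. By \eqref{e:sim}, $\mu\phi$ multiplies
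norms in slope~$\sigma$ by exactly $p^{-(\sigma-\sigma_0)\delta}$. Note that
\begin{equation}\label{e:gap}
|\sigma-\sigma_0|\,\delta\le\alpha'\lambda\quad\text{if }\sigma\in J,\qquad\quad
|\sigma-\sigma_0|\,\delta\ge\tfrac12(j+1)\delta>\alpha L\quad\text{if }\sigma\notin J .
\end{equation}
The complex $\cp=\cp(N)$ has the two subcomplexes
$$
N=1\otimes1\otimes N\qquad\text{and}\qquad Q=R\otimes(K\oplus Kst)\otimes1 .
$$
The second one is the cone of the map $r\mapsto r\gamma-\mu r$ on~$R$.

Give $st$ the norm $\max(1,|\mu|_p)$, and give $1$, $sw$, $s\bar w$ norm one.
Together with the norm $\|\cdot\|_{a,0}$ on~$R$, this defines a norm $\|\cdot\|_a$ on~$\cp$
for each $a\ge0$. The differential is bounded, because \eqref{e:diff} involves only finitely
many elements of~$A$, and these act on $R$ and on $N$ by bounded operators.
We write $\widehat\cp_a$ and $\widehat Q_a$ for the completions. Thus
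$\widehat\cp_\alpha\subset\widehat\cp_{\alpha'}$.

\subsection{Inside and outside the window}

\begin{lemma}\label{l:in}
The complex $\widehat\cp_{\alpha'}/N$ has a contraction of norm at most $C^{k+1}$ in
degree~$k$.
\end{lemma}

\begin{proof}
Take as the weight of $r\otimes v\otimes n$ the negative of the number of letters of the
word~$n$. At most $k+1$ weights occur in degree~$k$. The differential of~$N$, the action
of~$W$ and the non-linear part of~$\phi$ strictly lower the weight. The layers are therefore
direct sums of complexes $\cp(E)/E$. Here $E$ is spanned by the words with a given number of
letters, a given degree and a given slope $\sigma\in J$. The spaces $W$ and $\overline W$ act
on~$E$ by zero, and $t$ acts by an automorphism that multiplies norms by $p^{-\nu}$, where
$\nu=(\sigma-\sigma_0)\delta$.

Put $m(v)=0$ for $v\in K\oplus sW$, and $m(v)=1$ for $v\in Kst\oplus s\overline W$.
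By \eqref{e:diff}, the map
$$
\cp(E)\to\cp(K)\otimes E,\qquad
r\otimes v\otimes e\mapsto(r\otimes v)\otimes t^{\,m+m(v)}e\quad\text{for }r\in R^{(m)},
$$
is an isomorphism of complexes. Up to a bounded factor it is an isometry, if $\cp(K)$ is
normed by $\|\cdot\|_{\alpha',\nu}$. By \eqref{e:gap} and Lemmas~\ref{l:inside}
and~\ref{l:res}, the complex $\cp(K)/K$ has a bounded contraction for this norm.
Only finitely many $\nu$ occur, so all layers have contractions of norm at most~$C$.
Now apply Lemma~\ref{l:pert}.
\end{proof}

\begin{lemma}\label{l:out}
The complex $\widehat\cp_\alpha/\widehat Q_\alpha$ has a contraction of norm at most
$C^{k+1}$ in degree~$k$.
\end{lemma}

\begin{proof}
This time give $r\otimes1\otimes n$ and $r\otimes st\otimes n$ the weight~$|n|$, and give
$r\otimes sw\otimes n$ and $r\otimes s\bar w\otimes n$ the weight $|w|+|n|$.
The part of weight zero is~$Q$, and at most $k+1$ weights occur in degree~$k$.
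No term of the differential raises the weight. The weight drops in the terms that come from
the differential of~$N$, from $dw$ or from $S(dw)$, and whenever an element of positive
degree is moved to~$R$.

To describe the remaining terms, identify $W\otimes N$ with $B_{>0}/WI_J$. The map $\mu\phi$
acts on this space and on~$N$, and we denote both actions by~$\tau$. Let $g$ be right
multiplication by~$\gamma$ on~$R$. By \eqref{e:diff}, the layer of weight $i\ge1$ is, up to
signs and shifts, the total complex of the square
$$
\begin{array}{ccc}
R\otimes(W\otimes N)_i&\xrightarrow{\ g\otimes1-1\otimes\tau\ }&R\otimes(W\otimes N)_i\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
R\otimes N_i&\xrightarrow{\ g\otimes1-1\otimes\tau\ }&R\otimes N_i
\end{array}
$$
whose vertical maps are given by multiplication. The upper row corresponds to
$s\overline W$ and $sW$, and the lower row to $st$ and~$1$.

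The multiplication $(W\otimes N)_i\to N_i$ is onto. Its kernel $U_i$ is spanned by the words
whose proper suffixes have slopes in~$J$, but whose own slope is not in~$J$. It maps the
remaining words bijectively to the basis of~$N_i$. So the layer contains the cone of
$g\otimes1-1\otimes\tau$ on $R\otimes U_i$, and the quotient by this cone has a contraction
of norm at most~$C$.

Consider the part of $U_i$ of slope $\sigma\notin J$. Let $\bar g$ be right multiplication
by the reversed loop of~$\gamma$. It is a bounded homotopy inverse of~$g$, and both maps have
norm at most $p^{\alpha L}$. If $\sigma<\sigma_0$, then \eqref{e:gap} shows that
$\|g\otimes\tau^{-1}\|<1$. Hence
$$
g\otimes1-1\otimes\tau=-(1\otimes\tau)(1-g\otimes\tau^{-1})
$$
is invertible on the completion, with inverse of norm at most one. If $\sigma>\sigma_0$,
then $\|\bar g\otimes\tau\|<1$. In this case $g\otimes1-1\otimes\tau$ is boundedly homotopic
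to $(g\otimes1)(1-\bar g\otimes\tau)$, and the second factor is an isometric automorphism of
the completion. In both cases we get a bounded equivalence, with bounds independent of~$i$.
So all completed layers have contractions of norm at most~$C$, and Lemma~\ref{l:pert}
applies.
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}
Let $k\ge1$. By \eqref{e:retr} and Lemma~\ref{l:in} there is a chain retraction
$\pi\colon\widehat\cp_{\alpha'}\to N$ of norm at most $C^k$ in degree~$k$.
Let $N^\circ_k$ be the unit ball of~$N_k$, and let $Z^\circ\subset N_k^\circ$ be the set of
cycles. For $b\in Z^\circ$, \eqref{e:retr} and Lemma~\ref{l:out} give a cycle
$z=b-\pp hb\in\widehat Q_\alpha$ with
$$
\|z\|_\alpha\le C^k,\qquad \pi(z)\in b+dN_{k+1}.
$$

Define $Q_q$ like~$Q$, with paths from $q$ to~$o$ in place of loops. Left concatenation with
a shortest path from $q$ to~$o$ and with its reverse gives chain maps $Q\to Q_q\to Q$ of norm
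at most~$C$. Their composition is boundedly homotopic to the identity. Let $z_q$ be the image
of~$z$, and let $\pi_q$ be the second map followed by~$\pi$. After enlarging~$C$ we have in
degree~$k$
\begin{equation}\label{e:zq}
\|z_q\|_\alpha\le C^k,\qquad\|\pi_q(x)\|\le C^k\|x\|_{\alpha'},\qquad
\pi_q(z_q)\in b+dN_{k+1}.
\end{equation}
We now fix this constant~$C$.

Consider the subcomplex
$$
Q^T=C_*(\Omega^{T+L}_{qo};K)\oplus C_*(\Omega^T_{qo};K)\,st\;\subset\;Q_q .
$$
By the choice of $\|st\|$, the differential of $Q_q$ does not increase the norm
$\|\cdot\|_0$. Put $\varepsilon=C^kp^{-\alpha T}$ and
$\Lambda=\{x\in Q^T\mid\|x\|_0\le\varepsilon\}$. This is a complex of free $\ZZ_p$-modules
with $Q^T/\Lambda\cong\Lambda\otimes\QQ_p/\ZZ_p$. Let $G=H_k(Q^T/\Lambda)$.
Since $\alpha>\alpha'$, there is a constant $C'$ such that
\begin{equation}\label{e:small}
C^{2k}\,p^{\alpha'L}\,p^{-(\alpha-\alpha')T}<1\qquad\text{for }T\ge C'k .
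\end{equation}
Assume that $T\ge C'k$. Elements of $\Lambda$ have $\alpha'$-norm at most
$\varepsilon p^{\alpha'(T+L)}$. By \eqref{e:zq} and \eqref{e:small}, $\pi_q$ therefore maps
$\Lambda_k$ into $pN_k^\circ$. It thus induces a homomorphism
$$
\bar\pi\colon G\to N_k/(dN_{k+1}+pN_k^\circ).
$$

Let $z'$ be the finite sum of those terms of $z_q$ whose $0$-norm exceeds~$\varepsilon$.
Since $\|z_q\|_\alpha\le C^k$, these terms consist of paths of length less than~$T$, and so
$z'\in Q^T$. We have $\|z_q-z'\|_0\le\varepsilon$ and $\pp z_q=0$. Hence
$\pp z'\in\Lambda$, and $z'$ defines a class in~$G$.
A term of $z_q-z'$ whose longest path has length~$\ell$ has $\alpha'$-norm at most
$$
\min\bigl(\varepsilon p^{\alpha'\ell},\,C^kp^{-(\alpha-\alpha')\ell}\bigr)
\le C^kp^{-(\alpha-\alpha')T}.
$$
By \eqref{e:zq} and \eqref{e:small} again, $\bar\pi[z']$ is the class of~$b$.
So the image of $\bar\pi$ contains the image of~$Z^\circ$, which is
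$$
Z^\circ/\bigl((Z^\circ\cap dN_{k+1})+pZ^\circ\bigr)\;\cong\;\FF_p^{\,\dim H_k(N)} .
$$

The $p$-primary torsion group $G$ thus has a finite subgroup that needs at least
$\dim H_k(N)$ generators. Hence the kernel $G[p]$ of multiplication by~$p$ has at least this
dimension. By the Bockstein sequence, $H_k(\Lambda/p\Lambda)$ maps onto~$G[p]$.
Finally, $\Lambda/p\Lambda$ has the subcomplex $C_*(\Omega^{T+L}_{qo};\FF_p)$ with quotient
$C_{*-1}(\Omega^T_{qo};\FF_p)$. The proposition follows. \qed

\subsection{End of the proof of Theorem~\ref{t:main}}
In case~(a), $\wM$ is rationally a product of odd spheres. Its minimal model $B$ is then the
cobar construction in Lemma~\ref{l:ext}, and the $\sigma_i$ are the slopes on
$\pi_*(\wM)\otimes\QQ$. Their sum is the slope of the top class, which is zero, so both signs
occur. In case~(b), Lemma~\ref{l:num} applies in view of~\eqref{e:dual}.
(By \eqref{e:dual}, condition~(b) does not depend on the choice of the generator.)

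In either case there is a rich window with at most $j_0$ elements, where $j_0$ depends only
on the integral slopes and not on the cover chosen in Section~\ref{ss:cover}.
Choose that cover such that $(j_0-1)L<(j_0+1)\lambda$. Then Proposition~\ref{p:key} applies
to the rich window. Summing over $1\le k\le T/C$ proves the theorem. \qed

\section{Examples}\label{s:exa}

\subsection{Proof of Theorem~\ref{t:example}}
Let $X$ be the mapping torus of the self-map of $S^3\times S^3$ that has degree two on each
factor. This is a variant of the complex in \cite[\S 6.2]{FS}. We have $\pi_1(X)=\ZZ$, and
$\widetilde X$ is a mapping telescope whose reduced homology is $\ZZ[1/2]^2$ in degree~$3$
and $\ZZ[1/2]$ in degree~$6$. Embed a $7$-dimensional simplicial complex homotopy equivalent
to~$X$ in $\RR^{17}$, and let $M$ be the boundary of a smooth regular neighbourhood.
By general position the natural map $M\to X$ is $9$-connected. Hence $\pi_1(M)=\ZZ$ and
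$H_i(\wM)=H_i(\widetilde X)$ for $i\le8$. In particular, $M$ is not of finite type.

Let $\FF$ be a field. The finitely generated $\FF[t^{\pm1}]$-modules $H_i(\wM;\FF)$ are
torsion for $i\le8$. By Poincar\'e duality for $M$ with coefficients in $\FF(t)$, they are
torsion for all~$i$, and hence finite-dimensional over~$\FF$. By Milnor's theorem,
$H^*(\wM;\FF)$ is a Poincar\'e duality algebra of dimension~$15$, which we know in degrees at
most~$8$. It is therefore an exterior algebra, on one generator of degree~$15$ if $\FF$ has
characteristic~$2$, and on generators of degrees $3,3,9$ otherwise. Since the deck group acts
trivially on the top class, the eigenvalues on $\pi_*(\wM)\otimes\QQ$ are $2,2,\frac14$, or
their inverses. So condition~(a) holds for $p=2$.

The Eilenberg--Moore spectral sequence bounds $H_*(\Omega\wM;\FF)$ by a polynomial algebra on
at most three generators. Hence $\dim H_k(\Omega\wM;\FF)\le(k+1)^2$ for every field.
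By the universal coefficient theorem, a finitely generated subgroup of $H_k(\Omega\wM;\ZZ)$
needs at most
$$
\dim H_k(\Omega\wM;\QQ)+\max_{l\text{ prime}}\dim H_{k+1}(\Omega\wM;\FF_l)\le2(k+2)^2
$$
generators. The map $\iota^T$ factors up to homotopy through a finite complex of broken
geodesics of dimension $O(T)$, see \cite[\S 16]{Mil63}. Its image meets $O(T)$ components of
$\Omega M$, each of which is homotopy equivalent to $\Omega\wM$. Summing over these degrees
and components gives the bound $O(T^4)$. \qed

\medskip
In this example the slopes of the generators are $1,1,-2$, and the determinants of
Lemma~\ref{l:ext} begin with
$$
D_1=1-\zeta^2,\qquad D_2=(1+\zeta^2)^2,\qquad D_3=(1-\zeta^2)(1+3\zeta^2+\zeta^4).
$$
So a window with three elements is already rich.

\subsection{An undecided example}\label{ss:open}
Carry out the same construction with one sphere $S^3$ instead of two. The resulting manifold
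again contradicts the conjecture of~\cite{FS}. But now the slopes of the generators are
$1,-1$, and $D_j=1+\zeta+\dots+\zeta^j$ has no zero in the open unit disc. The proof of
Lemma~\ref{l:ext} therefore breaks down when there are only two non-units.
We do not know whether this manifold carries a metric of zero topological entropy.

\section{Proof of Corollaries~\ref{c:chords} and~\ref{c:ent}}

\noindent
{\it Proof of Corollary~\ref{c:chords}.}
If $q$ and $o$ are not conjugate, the Morse inequalities give
$n_T(q,o)\ge\dim H_*(\Omega^T_{qo};\FF_p)$, see \cite[\S 16]{Mil63} and
\cite[Chapter~5]{Pat}. Since $n_T$ is monotone in~$T$, the sum in Theorem~\ref{t:main} is at
most $2\,n_{T+L}(q,o)$. \qed

\medskip\noindent
{\it Proof of Corollary~\ref{c:ent}.}
Fix $o\in M$. Almost every $q$ is non-conjugate to~$o$, and the bound just obtained is
uniform in~$q$. It is a consequence of Yomdin's theorem that the topological entropy of the
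geodesic flow of a smooth metric is at least
$$
\limsup_{T\to\infty}\frac1T\log\int_Mn_T(q,o)\,dq ,
$$
see \cite[Chapter~3]{Pat} or \cite[\S 2]{PP}. This number is positive. \qed

\begin{thebibliography}{99}

\bibitem{AH}
J.~F.~Adams and P.~J.~Hilton. On the chain algebra of a loop space.
{\it Comment. Math. Helv.} {\bf 30} (1956) 305--330.

\bibitem{BG}
R.~Bieri and J.~R.~J.~Groves. The geometry of the set of characters induced by valuations.
{\it J. Reine Angew. Math.} {\bf 347} (1984) 168--195.

\bibitem{BM}
K.~Burns and V.~S.~Matveev. Open problems and questions about geodesics. arXiv:1308.5417.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas. Differential graded algebras in topology.
In {\it Handbook of algebraic topology}, North-Holland, 1995, 829--865.

\bibitem{FLS}
U.~Frauenfelder, C.~Labrousse and F.~Schlenk. Slow volume growth for Reeb flows on
spherizations and contact Bott--Samelson theorems. arXiv:1307.7290.

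\bibitem{FS}
U.~Frauenfelder and F.~Schlenk. Healthy vector spaces and spicy Hopf algebras.
arXiv:1309.6481.

\bibitem{Gro}
M.~Gromov. Homotopical effects of dilatation.
{\it J. Differential Geom.} {\bf 13} (1978) 303--310.

\bibitem{Hat}
A.~Hatcher. {\it Algebraic topology.} Cambridge University Press, 2002.

\bibitem{MS}
L.~Macarini and F.~Schlenk. Positive topological entropy of Reeb flows on spherizations.
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 151} (2011) 103--128.

\bibitem{Mil63}
J.~Milnor. {\it Morse theory.} Princeton University Press, 1963.

\bibitem{Mil68}
J.~Milnor. Infinite cyclic coverings. In {\it Conference on the Topology of Manifolds},
Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{Pat}
G.~P.~Paternain. {\it Geodesic flows.} Birkh\"auser, 1999.

\bibitem{PP}
G.~P.~Paternain and J.~Petean. Zero entropy and bounded topology.
{\it Comment. Math. Helv.} {\bf 81} (2006) 287--304.

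\bibitem{Ran}
A.~Ranicki. Finite domination and Novikov rings. {\it Topology} {\bf 34} (1995) 619--632.

\end{thebibliography}

\end{document}
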